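# Approximating the Optimal Quantizer of an Arbitrary Discrete Memoryless Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkoski and Yagi showed how to compute a mutual-information-maximizing quantizer for a binary-input channel, and left general inputs open. Minimizing the information lost by a $K$-level quantizer is the same as weighted $K$-means clustering under Kullback–Leibler divergence. For $M$ equiprobable outputs, the best known approximation ratio has been $O(\log M)$ since 2008, and the best hardness result was APX-hardness. We improve both. We give a polynomial-time $O(\sqrt{\log M})$-approximation. For every channel, the algorithm also achieves loss $O(\sqrt{\log(2K/\xi)})\,\mathrm{OPT}+\xi$, whatever the alphabet sizes. We prove that no constant ratio is achievable unless P = NP, even with equiprobable outputs, and that no polylogarithmic ratio is achievable for general channels.

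## 1. Introduction

Let $X$ be a channel input with $J$ letters and $Y$ the output, with $M$ letters. Their joint distribution is given by rationals of total bit length $N$. Write $w_i=\Pr(Y=i)>0$ and $p_i=\Pr(X=\cdot\mid Y=i)$. A quantizer maps $Y$ to a variable $Z$ with at most $K<M$ values.

Some deterministic quantizer maximizes $I(X;Z)$ [1]. Such a quantizer is a partition of the outputs into cells $S$. Its *loss* is

$$I(X;Y)-I(X;Z)=\sum_S\sum_{i\in S}w_iD(p_i\|c_S),$$

where $c_S$ is the weighted centroid of $S$. Let OPT be the minimum loss. With equal weights, this problem is known as KL $K$-means or information-theoretic clustering.

**Previous results.** Kurkoski and Yagi [1] solved the case $J=2$ exactly and raised the problem of efficient algorithms for larger $J$. To my knowledge, the best general results are the following.

- Chaudhuri and McGregor [2] gave an $O(\log M)$-approximation for equal weights.
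- Approximation schemes exist when all probabilities are bounded away from zero, but they take time exponential in $K$ [3].
- Cicalese, Laber and Murtinho [4] approximate $H(X|Z)=\text{loss}+H(X|Y)$ within $O(\log^2\min\{J,K\})$. This gives no ratio for the loss.
- Greedy merging has loss $O_J(K^{-2/(J-1)})$ [5], a bound that is not relative to OPT.
- The problem is NP-hard [6], and NP-hard to approximate within some constant $1+\epsilon$ [7].

**New results.**

**Theorem 1.** There are an absolute constant $C$ and a randomized algorithm that, with probability at least $1/2$, finds a deterministic quantizer with at most $K$ levels meeting whichever of these bounds is requested:

(a) $\text{loss}\le C\sqrt{\ln(2/w_{\min})}\cdot\mathrm{OPT}$, in time polynomial in $N$;

(b) $\text{loss}\le C\sqrt{\ln(2K/\xi)}\cdot\mathrm{OPT}+\xi$, for any $\xi\in(0,1)$, in time polynomial in $N$ and $\log(1/\xi)$.

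For equal weights, (a) gives ratio $O(\sqrt{\log M})$. Adding $H(X|Y)$ to both sides shows that the same bounds hold for the objective $H(X|Z)$.

**Theorem 2.**

(a) For every constant $C$ there is $\xi>0$ such that achieving loss at most $C\cdot\mathrm{OPT}+\xi$ is NP-hard, even with equal weights.

(b) For general weights and every constant $a$, approximation within $(\log N)^a$ is NP-hard. For every $\epsilon>0$, no polynomial-time algorithm has ratio $2^{(\log N)^{1/2-\epsilon}}$ unless NP has quasi-polynomial-time algorithms.

Thus KL $K$-means, unlike Euclidean $K$-means, has no constant-factor approximation unless P = NP. Part (b) also shows why Theorem 1 needs either the dependence on $w_{\min}$ or the additive term.

**Why a square root appears.** From $T$ samples of $p_i$, a Bayesian predictor learns $p_i$ to within $(\ln M)/T$ nats. If $p_i$ has bounded divergence from its centroid, naming those samples relative to the centroid costs $O(T)$ nats. So a mixture of $e^{O(T)}$ predictors serves a whole cell at cost $O(T+(\ln M)/T)$. A linear program selects the predictors. We then round it without exceeding $K$ levels, although $D$ has no triangle inequality.

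The algorithm builds on the comparison with Hellinger distance [2], the standard chain-rule bound for Bayesian mixtures [8], sampling by exponential races [9], and LP filtering [10].

## 2. A surrogate for the loss

Logarithms are natural, $\ln^+=\max(\ln,0)$, and $\lesssim$ hides absolute constants. Put $\varphi(a,b)=a\ln(a/b)-a+b$. For nonnegative vectors define

$$D(p\|c)=\sum_x\varphi(p(x),c(x)),\qquad d(p,c)=\sum_x\big(\sqrt{p(x)}-\sqrt{c(x)}\big)^2 .$$

The centroid of $S$ minimizes $\sum_{i\in S}w_iD(p_i\|c)$ over all nonnegative $c$. The function $d$ is convex in each argument. It satisfies $d(p,c)\le2d(p,g)+2d(g,c)$, and $d(c,c+v)\le\|v\|_1$ for $v\ge0$. We use the elementary bounds

$$(\sqrt a-\sqrt b)^2\le\varphi(a,b)\lesssim(\sqrt a-\sqrt b)^2\Big(1+\ln^+\frac ab\Big),\qquad \varphi(a,b)\ge a\Big(\ln\frac ab-1\Big),\tag{1}$$

and the fact that $a\lesssim(\sqrt a-\sqrt b)^2$ when $a\ge2b$.

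Fix an integer $L\ge10$ and put $\Gamma=e^{4L}$. We treat two regimes together:

- **(I)** $L^2\ge\ln(1/w_{\min})$ and $\zeta=0$;
- **(II)** $L^2\ge4\ln K$ and $\zeta=e^{-L^2/4}$.

In both, $K\le e^{L^2}$. We will achieve loss $\lesssim L(\mathrm{OPT}+\zeta)$ in time polynomial in $N+L$. Taking $L$ to be a suitable multiple of the relevant square root gives Theorem 1. Real quantities are computed to polynomially many bits, and we suppress this rounding.

Define the capped excess log-loss

$$E_a(p,c)=\sum_xp(x)\min\Big\{L^2,\ \ln^+\frac{p(x)}{e^ac(x)}\Big\}.$$

For $a\ge1$,

$$E_a(p,c)\lesssim L^2d(p,c),\qquad c'\ge e^{-b}c\ \Longrightarrow\ E_{a+b}(p,c')\le E_a(p,c).\tag{2}$$

**Lemma 1.** Give each cell of a partition a nonnegative vector, and let $c^{(i)}$ be the vector of the cell containing $i$. Then

$$\text{loss}\lesssim\sum_iw_i\big[L\,d(p_i,c^{(i)})+E_{16L}(p_i,c^{(i)})\big]+\mathrm{OPT}+L\zeta .$$

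*Proof.* For a cell with vector $c$ and centroid $\bar c$, use the center $c'=(c+\bar c)/2+\zeta P_X$. By convexity, $d(c,\bar c)$ is at most the cell's weighted average of $d(c,p_i)$. So, summing over the cell, $\sum w_id(p_i,c')\lesssim\sum w_i(d(p_i,c)+\zeta)$.

Coordinatewise,

$$\ln^+\frac{p_i}{c'}\le16L+1+\min\Big\{L^2,\ln^+\frac{p_i}{e^{16L}c}\Big\}+v_i .$$

In regime (I) we can take $v_i=0$, because $\bar c\ge w_{\min}p_i$. In regime (II) we take $v_i=\ln^+\big(p_i/(e^{L^2}\zeta P_X)\big)$. By (1),

$$D(p_i\|c')\lesssim L\,d(p_i,c')+E_{16L}(p_i,c)+\sum_xp_i(x)v_i(x).$$

In regime (II), let $S$ be the cell of $i$ in an optimal partition. Since $P_X\ge w(S)c_S$, we have $v_i\le\ln^+(p_i/(e\,c_S))+e\zeta^3/w(S)$. By (1), the weighted total of the last terms is at most $\mathrm{OPT}+eK\zeta^3\lesssim\mathrm{OPT}+\zeta$. ∎

## 3. A linear program

### 3.1 Candidate centers

If OPT $=0$, there are at most $K$ distinct posteriors and the problem is trivial. Otherwise $\mathrm{OPT}\ge2^{-\mathrm{poly}(N)}$. In regime (I), let $\eta_0$ be a power of two equal to such a lower bound. In regime (II), let it be a power of two in $[\zeta/2,\zeta]$.

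A *type* is a pair $t=(g,\eta)$, also written $(g_t,\eta_t)$. Here $g\in\{p_1,\dots,p_M\}$, and $\eta\in[\eta_0,8]$ is a power of two. Candidate centers have the form $g+\eta q$, with $q$ a probability vector. Put

$$A_{i,g}=\{x:p_i(x)>e^Lg(x)\},\qquad m_{i,g}=p_i(A_{i,g})\lesssim d(p_i,g),$$

$$\kappa(i,t,q)=L\big(d(p_i,g)+\eta\big)+E_{2L}(p_i,g+\eta q)+L^2(m_{i,g}-e^L\eta)^+ .$$

The last term gives a substitute for the triangle inequality. For every $c\ge0$,

$$E_{2L}(p_i,c)\lesssim\kappa(i,t,q)+\Gamma\big(d(g,c)+\eta\big).\tag{3}$$

Indeed, $A_{i,g}$ contributes at most $L^2m_{i,g}\le\kappa+L^2e^L\eta$. Any other coordinate contributes only if $e^{2L}c<p_i\le e^Lg$, and then $p_i\lesssim e^L(\sqrt g-\sqrt c)^2$.

For each $g$ we build a list $\mathcal Q_g$ of vectors $q$. When $m_{i,g}>0$, let $r_i$ be $p_i$ conditioned on $A_{i,g}$. Summing over these $i$, define

$$\mu(x_1,\dots,x_k)=\sum_iw_i\prod_{l\le k}r_i(x_l).$$

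The *predictor* of a sequence $x^k$ is the distribution $\mu(\cdot\mid x^k)=\mu(x^k,\cdot)/\mu(x^k)$.

A *trial* draws independent standard exponentials $G_{l,x}$ for $l\le L$, shared by all outputs. For each $i$ with $m_{i,g}>0$, it sets $x_{i,l}=\arg\min_xG_{l,x}/r_i(x)$. For fixed $i$, these are independent samples from $r_i$. The trial adds to $\mathcal Q_g$ the predictor of each prefix $(x_{i,1},\dots,x_{i,k})$ with $0\le k<L$.

Run $L$ independent trials, and also add the uniform distribution. An *option* is a pair $(t,q)$ with $q\in\mathcal Q_{g_t}$. There are polynomially many options.

### 3.2 The program

Minimize $\sum_{i,t,q}w_i\kappa(i,t,q)z_{itq}$ over nonnegative $y_{tq},z_{itq}$. With $y_t=\sum_qy_{tq}$, the constraints are

$$\sum_ty_t\le K,\qquad\sum_{t,q}z_{itq}=1,\qquad\sum_qz_{itq}\le y_t,\qquad z_{itq}\le\Gamma y_{tq}.$$

Let LP denote the optimum.

**Lemma 2.** $\mathbb E[\mathrm{LP}]\lesssim L(\mathrm{OPT}+\zeta)$.

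*Proof.* To each optimal cell we assign a type and a *dictionary* of at most $\Gamma$ options of that type. The cell spreads one unit of $y$ uniformly over its dictionary, and each member uses its cheapest dictionary option. This solution is feasible, so it suffices to bound its cost.

**The type.** Fix an optimal cell $S$ with centroid $c$. Let $g$ be the posterior in $S$ minimizing $D(g\|c)$, and let $\eta$ be the least allowed value exceeding $2d(g,c)$. Since $c\le2g+2(\sqrt c-\sqrt g)^2$, some strictly positive probability vector $q^*$ satisfies

$$c\le2g+\eta q^*.$$

Put $s_i=D(p_i\|c)+\eta$. Then $d(p_i,g)\lesssim s_i$. Summing over all cells, $\sum_iw_is_i\lesssim\mathrm{OPT}+\zeta$.

**The dictionary.** At step $l$ of a trial, rank the letters by increasing $G_{l,x}/q^*(x)$. The dictionary contains the uniform distribution and every listed predictor produced by a prefix whose ranks have product at most $e^L$.

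The number of rank sequences of length $k$ with product at most $e^L$ is at most $e^{2L}(\sum_{n\ge1}n^{-2})^k$. So the dictionary has at most $1+L2^Le^{2L}\le\Gamma$ members.

We use the rank bound of [9]:

$$\mathbb E[\text{rank of }x\mid x_{i,l}=x]\le1+r_i(x)/q^*(x).\tag{4}$$

To see it, condition also on the minimum value $u=G_{l,x}/r_i(x)$, which has conditional mean 1. Every other $G_{l,x'}$ is then a standard exponential shifted upward. So $x'$ precedes $x$ with probability at most $q^*(x')\,u\,r_i(x)/q^*(x)$. Summing over $x'$ gives (4).

**One member.** Fix $i\in S$ and write $p,r,s,m,A$ for $p_i,r_i,s_i,m_{i,g},A_{i,g}$. Let

$$B=\{x\in A:p(x)>e^L\eta q^*(x)\}.$$

On $B$ we have $c\le3e^{-L}p$. So (1) gives

$$p(B)\le2s/L,\qquad m\le e^L\eta+2s/L .$$

Hence the first and third terms of $\kappa$ are $\lesssim Ls$. It remains to bound the middle term, which is at most $L^2m$ for every $q$.

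Let $T=\lfloor\gamma Lm/s\rfloor$, where $\gamma\le1/8$ is a small absolute constant. Since $m\lesssim s$, we have $T\le L$. If $T=0$, then $L^2m\lesssim Ls$ and we are done. So assume $T\ge1$. Then $m\ge8s/L$, and therefore $m\le e^{2L}\eta$. By (1), every probability vector $q$ satisfies

$$E_{2L}(p,g+\eta q)\le m\sum_xr\ln^+(r/q)\le m\big(D(r\|q)+1\big).\tag{5}$$

**The samples have small ranks.** On $A\setminus B$ we have $c\le3\eta q^*$, so $r/q^*\le(3\eta/m)(p/c)$. Use $\ln(1+ab)\le a+\ln(1+b)$ and $p\ln(1+p/c)\le2p+\varphi(p,c)$. This gives

$$\sum_{x\notin B}r\ln(1+r/q^*)\lesssim s/m.\tag{6}$$

Consider the first $T$ samples of $i$ in one trial. Some sample lies in $B$ with probability at most $Tp(B)/m\le1/4$.

By (4), (6) and Jensen's inequality, the log-ranks of the samples outside $B$ have expected sum $\lesssim Ts/m\le\gamma L$. For small $\gamma$, that sum exceeds $L$ with probability at most $1/4$. So with probability at least $1/2$, the predictors of all prefixes of length less than $T$ are in the dictionary.

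**Some predictor is accurate.** By the chain rule, for $x^T\sim r^{\otimes T}$,

$$\sum_{k<T}\mathbb E\,D\big(r\,\|\,\mu(\cdot\mid x^k)\big)\le\beta_i:=\mathbb E\ln\frac{r^{\otimes T}(x^T)}{\mu(x^T)} .$$

We claim that $\beta_i\lesssim L^2+b_i$ for some $b_i\ge0$ with $\sum_iw_ib_i\le\zeta$. In regime (I) this holds with $b_i=0$, because $\mu\ge w_ir^{\otimes T}$.

In regime (II), put $\tilde q=(q^*+c)/2$. Here $m\ge\eta_0/L\ge e^{-L^2}$. Use (6) outside $B$, and $\tilde q\ge c/2$ on $B$, to get

$$D(r\|\tilde q)\lesssim\frac{s+p(B)\ln(1/m)}m\lesssim\frac{Ls}m .$$

Since $\ln v\le L^2+e^{-L^2}v$,

$$\beta_i=T\,D(r\|\tilde q)+\mathbb E\ln\frac{\tilde q^{\otimes T}}\mu\lesssim L^2+b_i,\qquad b_i=e^{-L^2}\,\mathbb E\frac{\tilde q^{\otimes T}}\mu .$$

The members of $S$ with a given $T$ satisfy $\sum w_ir_i^{\otimes T}\le\mu$, so for them $\sum w_ib_i\le e^{-L^2}$. The total over all cells and all $T$ is at most $KLe^{-L^2}\le\zeta$. This proves the claim.

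By Markov's inequality, with probability at least $3/4$ some prefix of length less than $T$ has a predictor $q$ with $D(r\|q)\le4\beta_i/T$. So with probability at least $1/4$, a trial supplies a dictionary option for which (5) is $\lesssim Ls+b_i$.

All trials fail with probability at most $(3/4)^L$. This contributes at most $(3/4)^LL^2m\lesssim s$ to the expectation. Summing over $i$ proves the lemma. ∎

## 4. Rounding to $K$ levels

Fix an optimal LP solution and put $\varepsilon=10^{-4}$. Define

$$\kappa_i=\sum_{t,q}\kappa(i,t,q)z_{itq},\qquad\rho_i=\frac{\kappa_i}{\varepsilon L},$$

$$\delta(j,t)=d(p_j,g_t)+\eta_t+\rho_j,\qquad\delta(j,j')=d(p_j,p_{j'})+\rho_j+\rho_{j'} .$$

An option is *good* for $i$ if $\kappa(i,t,q)\le\kappa_i/\varepsilon$. Good options carry at least $1-\varepsilon$ of the mass $z_i$, and they satisfy $d(p_i,g_t)+\eta_t\le\rho_i$.

Represent the types with $y_t>0$ by disjoint intervals $\Omega_t$ of length $y_t$. Their union $\Omega$ has length at most $K$.

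### 4.1 Leaders and their centers

Process the outputs by increasing $\rho_i$. Some become *leaders* and receive disjoint *cores* $U_i\subseteq\Omega$. Let $u_t$ be the fraction of $\Omega_t$ currently in cores. Apply the first rule that fits.

1. If an earlier leader $j$ has $\delta(j,t)\le\rho_i/\Gamma$ for some option $(t,q)$ good for $i$, make $j$ the *home* of $i$.
2. If $\sum_{\text{good}}z_{itq}u_t\ge\varepsilon$, call $i$ a *follower*.
3. Otherwise $i$ becomes a leader and is its own home. From each $\Omega_t$, its core takes unclaimed length $(1-u_t)\sum_{q:(t,q)\text{ good}}z_{itq}$.

Cores have length in $[1-2\varepsilon,1]$, so there are $K'\le2K$ leaders. Moreover,

$$U_j\text{ meets }\Omega_t\ \Longrightarrow\ \delta(j,t)\le2\rho_j,\ \text{ and }\ \delta(j',t)>\rho_j/\Gamma\text{ for every leader }j'.\tag{7}$$

For earlier $j'$, the last inequality holds because rule 1 did not apply to $j$. For the others, $\rho_{j'}\ge\rho_j$.

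Each leader $j$ now selects each option $(t,q)$ independently with probability

$$\min\{1,\ \Gamma^2\,|U_j\cap\Omega_t|\,y_{tq}/y_t\}.$$

Its center $c_j$ is the unweighted average of $p_j$ and the selected vectors $g_t+\eta_tq$. By convexity, $d(p_j,c_j)\le2\rho_j$.

For a follower $i$, sum the uncapped probabilities over earlier leaders and good options. The sum is $\Gamma^2\sum_{\text{good}}u_ty_{tq}\ge\varepsilon\Gamma$. So, except with probability $e^{-\varepsilon\Gamma}$, some earlier leader selects an option good for $i$. Make that leader the home of $i$. On failure, use any earlier leader whose core meets the interval of a good option.

In all cases, the home $j=j(i)$ satisfies

$$d(p_i,p_j)+\rho_j\lesssim\rho_i.\tag{8}$$

By the Chernoff and Markov inequalities, with probability at least $0.9$ no leader selects more than $2\Gamma^2$ options, and the failed followers satisfy $\sum w_iL\kappa_i\le\mathrm{LP}$. Assume this from now on. Each constituent of $c_j$ then has weight at least $e^{-9L}$, so

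$$\sum_iw_iE_{11L}(p_i,c_{j(i)})\lesssim\mathrm{LP}.\tag{9}$$

Here we apply the second part of (2) to the constituent $p_j$ for leaders, to $p_j$ together with (3) for rule 1, and to the selected good option for successful followers. For failed followers we use the first part of (2) and (8).

If $K'\le K$, Lemma 1 completes the proof. Otherwise we merge $K'-K$ disjoint pairs of leaders.

### 4.2 Finding pairs that can be merged

In the following process, leaders try to extend their cores to unit length by *biting* other sets. Bites may overlap, and the overlaps identify pairs to merge. A *paid* bite lowers the biter's *hunger* by its length. A *free* bite does not.

Put $\theta=0.01$. Process these events in order of time, breaking ties arbitrarily.

**Time $\rho_j$.** Let $B_j$ be the part of $U_j$ already bitten. If $|B_j|\ge\theta$, then $j$ is *passive* and never bites. Otherwise $j$ becomes *active*, with hunger $1-|U_j|\le2\varepsilon$. It takes free bites of $B_j$ and of a new auxiliary interval $V_j$ of length $2\varepsilon$.

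**Time $\delta(j,t)$**, if $j$ is active with hunger $h>0$. Apply the first case that fits.

- If some active $j'$ has $\delta(j',t)<\delta(j,t)/\Gamma$, then $t$ is *hidden* from $j$ and nothing happens.
- If $\Omega_t$ meets the core of another currently active leader $j'$, then $j$ takes a paid bite of length $h$ from $V_{j'}$.
- Otherwise $j$ takes a paid bite of length $\min\{h,|\Omega_t\setminus U_j|\}$ from $\Omega_t\setminus U_j$.

**Time $\delta(j,j')$**, if the two leaders are active with hungers $h,h'>0$. Both take a paid bite of the same new auxiliary interval, of length $\min\{h,h'\}$.

Now form a weighted multigraph on the leaders, with a label on each end of each edge.

- **First kind.** For every point, join the owners of each two consecutive bites containing it. The weight is length measure, and the labels are the times of the bites.
- **Second kind.** For every passive $j$ and every point of $B_j$, join $j$ to the point's first biter. The weight is length measure divided by $|B_j|$. The labels are $\rho_j$ and the time of that bite.

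Grouping points that yield the same edge leaves polynomially many edges. Every label at $j$ is at least $\rho_j$.

**Lemma 3.** If an edge has labels $\sigma\le\sigma'$ at $j$ and $j'$, then $\sigma'\le2\Gamma\sigma$ and $d(p_j,p_{j'})\lesssim\sigma'$.

*Proof.* Suppose the edge comes from $\Omega_t$. Each endpoint's distance to $g_t$ is at most its label. A point in an active core is never bitten after its free bite, so the earlier bite is paid and $\sigma=\delta(j,t)$. If the later end is a paid bite, then $t$ was not hidden from $j'$, so $\sigma'\le\Gamma\sigma$. Otherwise $\sigma'=\rho_{j'}<\Gamma\sigma$ by (7).

Suppose the edge comes from $V_{j_0}$. A paid bite there by $j$ has time $\delta(j,t)$ for some $\Omega_t$ meeting $U_{j_0}$, and

$$\rho_{j_0}\le\delta(j,t)\le\Gamma\delta(j_0,t)\le2\Gamma\rho_{j_0}.$$

Also $d(p_j,p_{j_0})\lesssim\delta(j,t)$. The free bite has time $\rho_{j_0}$, so both claims follow.

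On the remaining auxiliary intervals, both labels equal $\delta(j,j')$. ∎

For $h\in(0,1]$, let $R_i(h)$ be the least $v$ such that the options with $\kappa(i,t,q)>v$ have $z_i$-mass less than $h$. This function is nonincreasing, and $\int_0^1R_i=\kappa_i$.

A paid bite that $j$ begins with hunger $h$ has *price* $\sum_{i:j(i)=j}w_iR_i(h)$. The price of an edge is the sum of the prices of its paid bites.

**Lemma 4.** There is a matching with $K'-K$ edges and price $\lesssim\mathrm{LP}$.

*Proof.* Let $n_a$ be the number of active leaders, and let $W$ be the total weight of the edges of the first kind. At most one leader ends hungry. Hence

$$n_a\le(\text{length of active cores})+(\text{length of paid bites})+2\varepsilon .$$

A point lying in $\nu$ bites contributes $(\nu-1)^+$ to $W$. Its contribution to the two lengths is:

- at most $1+(\nu-1)^+$ in $\Omega$, because a bitten point of an active core has a free bite;
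- $\nu-1$ in an interval $V_j$;
- $2=2(\nu-1)$ in any other auxiliary interval.

Thus $n_a\le K+2W+2\varepsilon$. If $n_a>K$, this gives $W\ge(n_a-K)/4$.

The edges of the second kind have total weight $K'-n_a$. We can therefore scale the first kind by at most 4, and the second kind by at most 1, to reach total weight exactly $K'-K$.

After scaling, passive leaders have weighted degree at most 1. Active leaders have weighted degree at most $8(4\varepsilon+\theta)+2\varepsilon/\theta<1/3$. Every edge has an active endpoint. So an odd set of $k\ge3$ leaders spans weight at most $k/3\le(k-1)/2$. By Edmonds' theorem [11], these degree and odd-set inequalities make the weights a convex combination of matchings.

Since each $R_i$ is nonincreasing, the sum of length times price over all paid bites is at most $\sum_iw_i\kappa_i=\mathrm{LP}$. The average price of the matchings is therefore at most $(8+1/\theta)\mathrm{LP}$. Their average size is $K'-K$.

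Finally, the minimum price of a $k$-edge matching is convex in $k$. Indeed, swapping along an alternating path turns matchings of sizes $k-1$ and $k+1$ into two of size $k$ with the same total price. Jensen's inequality finishes the proof. ∎

### 4.3 Merging and reassigning

Compute a minimum-price matching with $K'-K$ edges, which takes polynomial time. For a matched edge with labels $\sigma_j\le\sigma_{j'}$, replace both centers by

$$\hat c_j=\hat c_{j'}=(1-\lambda)c_j+\lambda c_{j'},\qquad\lambda=\frac{\sigma_j}{2\sigma_{j'}} .$$

For unmatched $j$, put $\hat c_j=c_j$ and $\sigma_j=\rho_j$. There are now $K$ centers. By Lemma 3 and convexity, every leader satisfies

$$\hat c_j\ge e^{-5L}c_j,\qquad d(p_j,\hat c_j)\lesssim\sigma_j.\tag{10}$$

Consider an output $i$ with home $j$. If we assign it to $\hat c_j$, its bracket in Lemma 1 is

$$\lesssim\kappa_i+L\sigma_j+E_{11L}(p_i,c_j).\tag{11}$$

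If $\sigma_j=\rho_j$, we make this assignment, and $L\sigma_j\lesssim\kappa_i$.

Otherwise $\sigma_j$ is the time of a paid bite, begun with some hunger $h>0$. Let $\mathcal T$ be the set of types that $j$ processed before this bite and that were not hidden. Since $j$ stayed hungry, it bit all of $\Omega_t\setminus U_j$ for each $t\in\mathcal T$. Hence $\sum_{t\in\mathcal T}y_t\le1-h$.

It follows that $z_i$ has mass at least $h$ outside $\mathcal T$. So some option $(t,q)$ with $t\notin\mathcal T$ has $\kappa(i,t,q)\le R_i(h)$. By (8),

$$\delta(j,t)\lesssim\Delta:=\rho_i+R_i(h)/L .$$

If $\sigma_j\le\delta(j,t)$, assign $i$ to $\hat c_j$.

Otherwise $t$ was hidden by an active $j'$ with $\Gamma\delta(j',t)<\delta(j,t)$, and so $\delta(j,j')\lesssim\Delta$. After time $\delta(j,j')$, at most one of $j,j'$ is hungry. Therefore

$$\min\{\sigma_j,\sigma_{j'}\}\le\delta(j,j')\lesssim\Delta .$$

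If $\sigma_j$ attains this minimum, again assign $i$ to $\hat c_j$. If not, assign it to $\hat c_{j'}$. In that case $d(p_i,\hat c_{j'})\lesssim\Delta$, and (2), (3) and (10) give

$$E_{16L}(p_i,\hat c_{j'})\le E_{2L}(p_i,p_{j'})\lesssim R_i(h)+\Delta .$$

In each of these cases, the bracket of $i$ is $\lesssim\kappa_i+R_i(h)+E_{11L}(p_i,c_j)$. The terms $w_iR_i(h)$ sum to the price of the matching. By (9) and Lemmas 1 and 4,

$$\text{loss}\lesssim\mathrm{LP}+\mathrm{OPT}+L\zeta .$$

Lemma 2 and Markov's inequality now prove Theorem 1. ∎

## 5. Hardness

### 5.1 Normalization

It suffices to construct weighted nonnegative vectors. In a partition, a point $p$ of weight $w$ *pays* $wD(p\|c)$, where $c$ is the centroid of its cell. The *cost* is the total payment.

To obtain a channel, divide all vectors by twice their largest $\ell_1$-norm. Append a coordinate making each sum to 1, and normalize the weights. For $a,a'\le1/2$,

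$$\varphi(1-a,1-a')=\int_{a'}^a\frac{a-s}{1-s}\,ds\le\int_{a'}^a\frac{a-s}s\,ds=\varphi(a,a').$$

By the log-sum inequality, the new coordinate therefore costs no more than all the old ones together. So the loss of every partition is between one and two times its rescaled cost.

### 5.2 Construction

Let nonempty sets $S_1,\dots,S_m$ cover $\{1,\dots,u\}$, with minimum cover size $\tau$. Fix a depth $k\ge1$. Let $b$ bound the set sizes, with $b=u$ if $k>1$. We will choose integers $F\ge b+2$ and $P\ge10F$.

Take a complete $m$-ary tree of depth $k$. The children of each internal node correspond to the $m$ sets. Attach the following points to a node $v$ of depth $\ell$.

| Point | Present when | Level |
|---|---|---|
| one *keeper* | $v$ is not the root | $2\ell-1$ |
| *element points* $(v,e)$, $1\le e\le u$ | $v$ is internal | $2\ell$ |
| one *element point* | $v$ is a leaf | $2k$ |
| one *hub* | $v$ is a leaf | $2k+1$ |

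A point of level $r$ has weight $W_r=2^{P^r}$. Let $n$ be the number of points, and let $K$ be the number of points of odd level. A point is *under* $v$ if it is attached to $v$ or to a descendant of $v$.

There are three kinds of coordinates. Unspecified values are zero.

- **Private.** Each point of level $r<2k$ has its own coordinate, with value $P^{-(r+1)}/W_r$. Each point of level $2k$ has one with value $FP^{-(2k+1)}/W_{2k}$.
- **Incidence.** For internal $v$ of depth $\ell$, coordinate $(v,e)$ has value $1/W_{2\ell}$ at the element point $(v,e)$. It has the same value at every point under a child of $v$ whose set contains $e$.
- **Identity.** For non-root $v$ of depth $\ell$, one coordinate has value $1/W_{2\ell-2}$ at all points under $v$.

**Lemma 5.** Some $K$-cell partition costs at most $F\tau^k+(b+2)n$.

*Proof.* Declare the root *open*. At each open internal node, open the children in a minimum cover, and put each element point with the keeper of an open child covering it. At an open leaf, put the element point with the hub. At every other node, put the element points with the node's own keeper. Each cell contains exactly one point of odd level.

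Consider a cell of weight $W$. A coordinate with value $\alpha$ on points of total weight $W'$, and zero elsewhere, costs

$$\alpha W'\ln(W/W')\le\alpha(W-W').$$

Each cell has at most $b+1$ points, on at most two consecutive levels. So each private coordinate costs at most 1, except that the element points of the $\tau^k$ open leaves cost at most $F$ each.

When a keeper shares a cell with its parent's element points, at most $b+1$ other coordinates are nonconstant. Each costs at most 1 per element point. When an internal node's keeper is with its own element points, each of that node's incidence coordinates costs at most $\ln(u+1)\le b+1$. All remaining coordinates are constant on cells. ∎

Call a point *expensive* if it pays at least $P/2$. Suppose a point of weight $w$ is the only nonzero point on some coordinate in a cell of weight $W$, with value $\alpha/w$. Then it pays at least $\alpha(\ln(W/w)-1)$. Since $P\ge10$, this gives the first three of the following facts.

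**(H1)** A point sharing a cell with a point at least two levels higher is expensive.

**(H2)** A leaf's element point sharing a cell with a hub pays at least $F/2$.

**(H3)** An element point $(v,e)$ is expensive if its cell contains a point of higher level but no other point that is nonzero on coordinate $(v,e)$.

**(H4)** Two inexpensive points in one cell cannot lie under different nodes of the same depth.

For (H4), note that the centroid's identity coordinates of depth $\ell$ sum to at most $1/W_{2\ell-2}$. So at most one exceeds half that value. A point under any other node of depth $\ell$ pays at least

$$\frac{W_{2\ell-1}}{W_{2\ell-2}}\,\varphi(1,\tfrac12)\ge\frac{2^{P-1}}6\ge\frac P2 .$$

### 5.3 Proof of Theorem 2(b)

Take $b=u$, $F=(u+2)n$ and $P=10Fm^k$. By Lemma 5, the optimal cost is at most $2F\tau^k$.

From any partition with at most $K$ cells and cost $\mathcal C$, we extract a set cover of size $t$ with $Ft^k\le2\mathcal C$. If some point is expensive, the cover by all $m$ sets suffices. So assume none is.

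By (H1) and (H4), no two points of odd level share a cell. Hence every cell contains exactly one. An element point of $v$ is therefore with $v$'s own keeper or with a point one level higher.

Call $v$ *open* if none of its element points is with its keeper. The root is open. Let $v$ be open and internal. By (H1) and (H3), each $(v,e)$ is with the keeper of a child whose set contains $e$. That child is open by (H1). Thus the open children of $v$ form a cover.

Let $t$ be the size of the smallest cover obtained this way. There are at least $t^k$ open leaves, and each contributes at least $F/2$ by (H2). So $Ft^k\le2\mathcal C$.

A $\rho$-approximate quantizer therefore yields a cover of size at most $(8\rho)^{1/k}\tau$. The reduction's running time and the bit length $N$ are $(mu)^{O(k^2)}$.

Set cover is NP-hard to approximate within $c\log(mu)$ for some constant $c>0$ [12]. If $\rho=(\log N)^a$, the constant depth $k=\lceil2a\rceil$ gives ratio $O(\sqrt{\log(mu)})$ in polynomial time. If $\rho=2^{(\log N)^{1/2-\epsilon}}$, the depth $k=\lceil(\log(mu))^{1/\epsilon}\rceil$ gives ratio $O(1)$ in quasi-polynomial time. ∎

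### 5.4 Proof of Theorem 2(a)

We need the following standard fact. *For every $G$ there is $b$ such that distinguishing $\tau\le\nu$ from $\tau>G\nu$ is NP-hard, even when every set has at most $b$ elements and every element lies in at most $b$ sets.*

Here is the usual derivation [13, 14]. By the PCP and parallel repetition theorems, it is NP-hard to distinguish projection games of value 1 from those of value below $1/(8G^2)$. This holds on biregular graphs with constant degrees and alphabets. Replicating vertices makes the graph regular, say on $\nu$ vertices.

Create an element for each pair consisting of an edge and a subset $T$ of the right alphabet. Create a set for each vertex–label pair. On an incident edge, a right label covers the subsets $T$ containing it, and a left label covers those not containing its projection. Set sizes and frequencies are bounded, and value 1 gives $\tau\le\nu$.

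Conversely, every cover contains a consistent pair of labels on each edge. If it has size at most $G\nu$, at least half the edges see at most $4G$ chosen labels. Choosing randomly among each vertex's labels gives value at least $1/(8G^2)$. This proves the fact.

Apply our construction to such an instance with

$$k=1,\qquad F=b(b+2)(3b+1),\qquad P=3^FF.$$

Since $n=u+3m\le b(3b+1)\tau$, Lemma 5 bounds the optimal cost by $2F\tau$. We show that every partition with at most $K$ cells has cost $\mathcal C\ge F\tau/6$.

Let $f\le2\mathcal C/P$ be the number of expensive points. By (H1) and (H4), each cell has at most one inexpensive point of odd level. So at most $f$ cells have none. Call those cells *spare*.

Choose $S_j$ whenever leaf $j$'s element point is not with its keeper. By (H2) and (H4), each such point either pays at least $F/2$ or is the only inexpensive point of level 2 in a spare cell.

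Now let $e$ be an element left uncovered, and suppose the root's element point for $e$ pays less than $F/2$. By (H1), its cell contains only levels 0 and 1. Every keeper in the cell therefore belongs to a chosen set, and that set does not contain $e$. So the point is alone on its incidence coordinate and pays at least $\ln(W/W_0)-1$, where $W$ is the cell's weight. It follows that $W/W_0\le3^F<W_1/W_0$. The cell thus contains no keeper, is spare, and has at most $3^F$ points.

Add one set for each uncovered element. At most $2\mathcal C/F$ points pay $F/2$ or more, so

$$\tau\le\frac{2\mathcal C}F+f+3^Ff\le\frac{6\mathcal C}F .$$

The optimal cost therefore lies between $F\tau/6$ and $2F\tau$.

All weights are integers bounded in terms of $b$. Replace each point of weight $W$ by $W$ copies of weight 1. This preserves the optimum, because identical points can always use the same best center. Since $G$ is arbitrary, every constant ratio is NP-hard with equal weights.

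Finally, the total weight is $O_b(\tau)$ and all vector norms are $O_b(1)$. So the channel's OPT is at least some $\xi>0$ depending only on $b$. On these instances, loss $C\cdot\mathrm{OPT}+\xi$ is a $(C+1)$-approximation. ∎

## 6. What remains open

For equal weights, the best achievable ratio is now known to exceed every constant (unless P = NP) and to be $O(\sqrt{\log M})$. Its exact order remains open. The hardness proofs use growing input alphabets, so they do not exclude approximation schemes for fixed $J\ge3$. The constants in Theorem 1 are large and have not been optimized.
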